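\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\w}{\mathbf w}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\y}{\mathbf y}
\newcommand{\cc}{\mathbf c}
\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathbf W}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\boldsymbol\phi}

\title{Uniqueness of Path and Study Contributions in Network Meta-Analysis:\\
Two Invariance Principles and an Impossibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network meta-analysis (NMA) estimate is a weighted average of direct and indirect evidence paths, but in general it is so in infinitely many ways. Current methods select one average by an algorithmic convention. The percentage contribution of a study likewise has several competing definitions.

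We show that each ambiguity is removed by a single invariance principle. When two paths use the same trial arm in the same direction, its error cancels from their difference, so its precision should not affect their relative weight. We prove that, on every network of trials with independent arms, exactly one nonnegative weighting rule has this property and reproduces the NMA estimator. It gives each path the corresponding principal minor of the hat matrix. No continuity, symmetry or tie-breaking assumption is needed, and the conclusion is stable under approximate invariance. A companion theorem covers component NMA and network meta-regression.

Rules that follow the direction of evidence flow, including the shortest-path, random-walk and contrast-space projection rules, violate the principle by an unbounded factor whenever two paths cross an edge in opposite directions. Under every such rule, enlarging a trial can reduce the weight of a path through that trial to zero.

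At the study level, we prove that the variance shares are the only percentage weights determined by a study's own information and the fitted covariance of its contrasts and the target. This holds for arbitrary within-study covariance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Network meta-analysis (NMA) estimates the relative effects of several treatments from trials that each compare only some of them \cite{LuAdes}. A network estimate rests on head-to-head trials and on chains of trials linked by common comparators. To judge its credibility, reviewers need to know how much of it comes from each source, and numerical contributions are now part of formal assessments of confidence in NMA results \cite{CINeMA}.

In pairwise meta-analysis this question has one answer. The inverse-variance weights are the only weights that reproduce the pooled estimator. In a network, different paths share trials, and the path estimates can be linearly dependent. Exact reproduction of the estimator then leaves the weights undetermined.

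This problem has been studied for more than a decade. R\"ucker \cite{Rucker2012} related NMA to electrical networks, and K\"onig et al.\ \cite{Konig} read a row of the hat matrix as a flow of evidence. Papakonstantinou et al.\ \cite{Papa} divided that flow into paths by repeatedly removing a shortest one, while Davies et al.\ \cite{Davies2022} used a random walk along the flow. R\"ucker et al.\ \cite{Rucker2024} showed that both procedures solve a linear equation that in general has infinitely many solutions. Davies \cite{Davies2025} extended evidence flow to the individual arms of multi-arm trials. Most recently, Wang et al.\ \cite{Wang} obtained an exact study-labeled decomposition by contrast-space projection (CSP). Their construction maximizes the direct weight and then extracts paths greedily, breaking ties by a fixed ordering. As they point out, the paths are unique only relative to this rule.

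A parallel literature concerns whole studies. Jackson et al.\ \cite{Jackson} and Riley et al.\ \cite{Riley} derived percentage weights by decomposing the score and the variance. Papakonstantinou et al.\ \cite{Papa} shared the weight of each path equally among its links. R\"ucker et al.\ \cite{Rucker2020} and, for component NMA, Mao et al.\ \cite{Mao} used leave-one-out measures, which need not sum to one.

These approaches provide constructions. To our knowledge, none has been shown to be the only one that meets a statistical requirement stated independently of the construction. We supply such requirements and determine all rules that meet them. The main results are the following.

\begin{itemize}
\item Exactly one nonnegative exact path rule is invariant to the precision of shared evidence. Every approximately invariant rule is correspondingly close to it (Theorem~\ref{thm:main}).
\item We determine the networks on which a rule can both follow the evidence flow and be invariant. We also show that no flow-following rule is monotone in trial precision on all networks (Theorem~\ref{thm:flow}).
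\item Under a stronger form of invariance, uniqueness holds in every linear model with independent observations, even if bounded negative weights are allowed (Theorem~\ref{thm:linear}).
\item Exactly one system of percentage study weights is invariant to replacing the other studies by equivalent evidence. It is the system of Riley et al.\ (Theorem~\ref{thm:study}).
\end{itemize}

The formula for the selected path weights is classical. Least squares as an average over minimal subsystems goes back to Jacobi \cite{Jacobi,BenTal}, and current as an average over spanning trees goes back to Kirchhoff \cite{Kirchhoff}. The determinant form is the transfer-current theorem of Burton and Pemantle \cite{BP}. Our contribution is the converse, that no other rule is possible. The approach follows the example of apportionment theory, where a monotonicity requirement selects one class of methods and exposes paradoxes in the others \cite{BY}.

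Section~\ref{sec:form} sets out the model and the invariance principle. Section~\ref{sec:paths} treats path weights, and Section~\ref{sec:studies} treats study weights. Section~\ref{sec:app} applies the results to a published COVID-19 network.

\section{Methods}

We regard a decomposition as a rule that must return weights for every possible set of precisions. Comparing its answers as the precisions vary provides the constraints that exactness at a single set of precisions lacks.

\subsection{Graph formulation of NMA}\label{sec:form}

\subsubsection{Observations and covariance structure}

Consider a finite connected multigraph with edge set $\mathcal E$. An edge $e$, with reference orientation $u\to v$, carries an observation $y_e$ with mean $\beta_v-\beta_u$ and precision $w_e=1/\Var(y_e)$. The observations are independent. The target is $\theta_{ab}=\beta_b-\beta_a$ for two distinct vertices $a$ and $b$.

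After one parameter is set to zero, $\mathrm E(\y)=\X\boldsymbol\beta$, where $\X$ has full column rank and rows $\mathbf x_e^\top$, and $\theta_{ab}=\cc^\top\boldsymbol\beta$. Put $\W=\operatorname{diag}(\w)$ and $\I=\X^\top\W\X$. The generalized least squares (GLS) estimator and its variance are
\begin{equation}\label{eq:gls}
\hat\theta_{ab}=\p^\top\y,\qquad
\p=\p(\w)=\W\X\I^{-1}\cc,\qquad
R=\cc^\top\I^{-1}\cc .
\end{equation}
Two representations of NMA have this form.

\begin{enumerate}
\item \textbf{Arm graph.} The vertices are the treatments and the trials, and each arm is an edge from its trial to its treatment \cite{Davies2025}. The baseline of trial $k$ is $-\beta_k$. The coefficients of an unbiased linear estimator sum to zero within each trial, so \eqref{eq:gls} is the usual contrast-based estimator with its multi-arm covariance. The common-heterogeneity random-effects model adds $\tau^2/2$ to each arm variance.
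\item \textbf{Comparison graph.} The vertices are the treatments, and the edges are two-arm trials or pooled comparisons. With adjusted weights for multi-arm trials \cite{RS2014}, the estimator again has the algebraic form \eqref{eq:gls}. This is the setting of \cite{Davies2022,Rucker2024}.
\end{enumerate}

\subsubsection{Path rules and shared-evidence invariance}

A \emph{path} $\gamma$ runs from $a$ to $b$ and visits no vertex twice. Let $|\gamma|$ be its number of edges. Let $\q_\gamma$ have entry $+1$ or $-1$ on each edge of $\gamma$, according to the direction of travel, and zero elsewhere. The path estimate $\delta_\gamma=\q_\gamma^\top\y$ is unbiased for $\theta_{ab}$. In the arm graph it is a sum of randomized contrasts from distinct trials.

A \emph{path rule} assigns to every $\w\in(0,\infty)^{\mathcal E}$ weights $\pi_\gamma(\w)\ge0$ such that
\begin{equation}\label{eq:exact}
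\sum_\gamma\pi_\gamma(\w)\,\q_\gamma=\p(\w).
\end{equation}
Equivalently, $\hat\theta_{ab}=\sum_\gamma\pi_\gamma\delta_\gamma$ for all data. The weights sum to one because $\X^\top\q_\gamma=\X^\top\p=\cc$.

Suppose that several paths traverse $e$ in the same direction. The error of $y_e$ cancels from every difference between their estimates, and it adds the same amount $1/w_e$ to the variance of every weighted average of them. Its precision therefore gives no reason to prefer one of these paths to another. In particular, their optimal combination does not depend on $w_e$.

Accordingly, for $K\ge1$, call a path rule \emph{$K$-invariant} if
\begin{equation}\label{eq:inv}
\pi_\gamma(\w)\,\pi_{\gamma'}(\w')\le K\,\pi_\gamma(\w')\,\pi_{\gamma'}(\w)
\end{equation}
whenever $\w$ and $\w'$ differ on a single edge that $\gamma$ and $\gamma'$ both traverse in the same direction. For $K=1$, interchanging $\w$ and $\w'$ turns \eqref{eq:inv} into an equality, and we call the rule \emph{shared-evidence invariant}. The condition says that the ratio $\pi_\gamma/\pi_{\gamma'}$ is unchanged, in a form that allows zero weights.

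\medskip\noindent
\textbf{Running three-treatment example.} We use the example of Wang et al.\ \cite{Wang}. Study 1 compares $A$, $B$ and $C$, with $y^{(1)}_{AB}=1$ and $y^{(1)}_{AC}=2$. Study 2 gives $y^{(2)}_{AB}=2$, and Study 3 gives $y^{(3)}_{AC}=1$. All arms have variance one. For the target $B{:}C$, the arm graph has four paths,
\[
\gamma_1=B1C,\qquad \gamma_2=B1A3C,\qquad \gamma_3=B2A1C,\qquad \gamma_4=B2A3C,
\]
with estimates $1,0,0,-1$. Since $\q_{\gamma_1}+\q_{\gamma_4}=\q_{\gamma_2}+\q_{\gamma_3}$, every vector
\[
(\tfrac23-x,\;x,\;x,\;\tfrac13-x),\qquad 0\le x\le\tfrac13,
\]
satisfies \eqref{eq:exact}. Exactness thus allows any direct weight between $1/3$ and $2/3$. The CSP rule takes $x=0$.

\subsection{Canonical path decomposition}\label{sec:paths}

\subsubsection{Determinantal weights}

For a set of edges $\F$, let $\X_\F$ consist of the corresponding rows of $\X$, and put $w(\F)=\prod_{e\in\F}w_e$. A \emph{basis} is a set $\B$ for which $\X_\B$ is square and nonsingular. In a graph, the bases are the spanning trees. By the Cauchy--Binet formula,
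\[
\Pr\nolimits_{\w}(\B)=\frac{w(\B)\det(\X_\B)^2}{Z(\w)},\qquad Z(\w)=\det\I,
\]
is a probability distribution on the bases. Every basis contains exactly one path, and every path lies in some basis. Define the \emph{determinantal weight} of $\gamma$ by
\[
\kappa_\gamma(\w)=\Pr\nolimits_{\w}(\gamma\subseteq\B)>0 .
\]
The next proposition collects classical facts \cite{Jacobi,Kirchhoff,BP}. We include the short proof for completeness.

\begin{proposition}[Properties of the determinantal weights]\label{prop:det}
Let $\mathbf H=\X\I^{-1}\X^\top\W$ be the hat matrix.
\begin{enumerate}
\item[(i)] The weight of $\gamma$ is the principal minor of $\mathbf H$ on its edges:
\begin{equation}\label{eq:minor}
\kappa_\gamma=\det\mathbf H_{\gamma\gamma}=w(\gamma)\det(\X_\gamma\I^{-1}\X_\gamma^\top).
\end{equation}
\item[(ii)] The weights $\kappa_\gamma$ satisfy \eqref{eq:exact}.
\item[(iii)] The ratio $\kappa_\gamma/\kappa_{\gamma'}$ does not depend on $w_e$ if $e$ lies on both paths.
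\item[(iv)] The weight $\kappa_\gamma$ is nondecreasing in $w_e$ for $e\in\gamma$ and nonincreasing in $w_e$ for $e\notin\gamma$.
\item[(v)] If $\F$ lies in some basis and the precisions outside $\F$ are fixed, then $\Pr_{\w}(\F\subseteq\B)\to1$ as $\min_{e\in\F}w_e\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\mathbf s$ supported on $\gamma$,
\[
Z(\w+\mathbf s)/Z(\w)=\det\{\mathbf I+\operatorname{diag}(\mathbf s_\gamma)\X_\gamma\I^{-1}\X_\gamma^\top\}.
\]
Comparing coefficients of $\prod_{e\in\gamma}s_e$ gives (i).

Next evaluate $\det\{\X^\top\W(\X+s\y\cc^\top)\}$ directly and by Cauchy--Binet:
\[
Z\,(1+s\hat\theta_{ab})=\sum_\B w(\B)\det(\X_\B)^2\,(1+s\,\cc^\top\X_\B^{-1}\y_\B).
\]
The quantity $\cc^\top\X_\B^{-1}\y_\B$ is the only unbiased linear estimator supported on $\B$, so it is the estimate of the path in $\B$. This gives (ii).

By definition, $\kappa_\gamma=w(\gamma)D_\gamma/Z$, where $D_\gamma$ involves only precisions outside $\gamma$. This gives (iii). It also gives the first half of (iv), because $Z$ is affine in $w_e$ with nonnegative coefficients. The second half follows from \eqref{eq:minor}, since raising a precision decreases $\I^{-1}$ in the positive semidefinite order.

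For (v), divide $Z$ by $w(\F)$. The terms with $\F\subseteq\B$ have a constant positive sum, and all other terms tend to zero.
\end{proof}

\subsubsection{Uniqueness under shared-evidence invariance}

\begin{theorem}[Uniqueness and stability of path weights]\label{thm:main}
Fix a connected multigraph and a target $a{:}b$. Every $K$-invariant path rule satisfies
\[
K^{-|\gamma|}\,\kappa_\gamma(\w)\le\pi_\gamma(\w)\le K^{|\gamma|}\,\kappa_\gamma(\w)
\]
for all $\gamma$ and $\w$. In particular, $\pi_\gamma=\det\mathbf H_{\gamma\gamma}$ is the only shared-evidence invariant path rule.
\end{theorem}

The idea is to raise the precisions along a path one at a time until that path carries nearly all the weight. This parallels the step-by-step description of loop-erased random walk as a Laplacian walk \cite{Lawler}. The obstacle is that exactness fixes only the \emph{net} weight crossing an edge, while \eqref{eq:inv} says nothing about paths that cross it in opposite directions. Steps 2 and 3 show that the opposing paths become negligible, by working backward from $b$.

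\begin{proof}
Let $\eps$ denote an edge with a direction of travel, and $-\eps$ its reversal. Write $\pi[\eps]$ for the total weight of the paths that use $\eps$, and $p_\eps$ for the entry of $\p$ signed in that direction. Exactness of $\pi$ and $\kappa$ reads
\begin{equation}\label{eq:net}
\pi[\eps]-\pi[-\eps]=p_\eps=\kappa[\eps]-\kappa[-\eps].
\end{equation}
If $\gamma$ uses $\eps$, and $\w,\w'$ differ only on that edge, summing \eqref{eq:inv} over the paths $\gamma'$ that use $\eps$ gives
\begin{equation}\label{eq:cond}
\pi_\gamma(\w)\,\pi[\eps](\w')\le K\,\pi_\gamma(\w')\,\pi[\eps](\w).
\end{equation}
The same holds with $\w$ and $\w'$ interchanged. Write $\w[\F\leftarrow t]$ for $\w$ with every precision in $\F$ replaced by $t$.

\medskip\noindent
\textbf{Step 1: a dominant path receives nearly all the weight.}
For each $\eps$ on $\gamma$, equation \eqref{eq:net} gives $\pi[\eps]\ge p_\eps\ge2\kappa_\gamma-1$. The only path that uses every edge of $\gamma$ is $\gamma$ itself. A union bound therefore gives
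\begin{equation}\label{eq:conc}
1-\pi_\gamma\le2|\gamma|\,(1-\kappa_\gamma).
\end{equation}

\medskip\noindent
\textbf{Step 2: a common final segment can be made precise.}
Let $\gamma$ and $\gamma'$ end with the same segment $\zeta$, which has $m\ge0$ edges, and fix $\w$. We claim that for all sufficiently large $s$, with $\w'=\w[\zeta\leftarrow s]$,
\begin{equation}\label{eq:suffix}
\pi_{\gamma'}(\w')>0\quad\Longrightarrow\quad
\pi_\gamma(\w)\le K^{m}\,\frac{\pi_\gamma(\w')}{\pi_{\gamma'}(\w')}.
\end{equation}

Number the directed edges of $\zeta$ as $\eps_1,\dots,\eps_m$, beginning with the one that enters $b$. Put $\w^i=\w[\{\eps_1,\dots,\eps_i\}\leftarrow s]$, with $s\ge\max_ew_e$. At both $\w^{i-1}$ and $\w^i$, Proposition~\ref{prop:det}(iv) gives $\kappa[\eps_i]\ge\kappa_\gamma(\w)>0$.

If a spanning tree contains $\eps_1,\dots,\eps_{i-1}$, these edges form its only route from the head of $\eps_i$ to $b$. Its path from $a$ to $b$ then cannot use $-\eps_i$. Hence Proposition~\ref{prop:det}(v) gives $\kappa[-\eps_i]\to0$ at both $\w^{i-1}$ and $\w^i$ as $s\to\infty$. By \eqref{eq:net}, $\pi[\eps_i]>0$ at both points for all $i$, once $s$ is large.

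Now suppose $\pi_{\gamma'}(\w^m)>0$. Applying \eqref{eq:cond} to $\gamma'$ for $i=m,\dots,1$ shows that $\pi_{\gamma'}$ is positive at every $\w^i$. We may therefore divide in \eqref{eq:inv} to obtain
\[
\frac{\pi_\gamma(\w^{i-1})}{\pi_{\gamma'}(\w^{i-1})}\le K\,\frac{\pi_\gamma(\w^{i})}{\pi_{\gamma'}(\w^{i})}.
\]
Chaining these inequalities and using $\pi_{\gamma'}(\w)\le1$ proves \eqref{eq:suffix}.

\medskip\noindent
\textbf{Step 3: detours around a precise initial segment vanish.}
Let $\xi$ be an initial segment of some path, with vertex set $S$. Call a path \emph{regular for $\xi$} if it follows $\xi$ for zero or more edges and afterwards visits no further vertex of $S$. We claim that, for fixed $\w$,
\begin{equation}\label{eq:detour}
\gamma\text{ not regular for }\xi\quad\Longrightarrow\quad
\pi_\gamma(\w[\xi\leftarrow t])\to0\quad\text{as }t\to\infty .
\end{equation}

Let $z$ be the last vertex of $\gamma$ in $S$, and let $\zeta$ be the part of $\gamma$ from $z$ to $b$. Let $\gamma'$ follow $\xi$ from $a$ to $z$ and then follow $\zeta$. Since $\zeta$ meets $S$ only at $z$, the union $\xi\cup\zeta$ is a tree and $\gamma'$ is a regular path. In particular, $\gamma'\ne\gamma$.

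For each $t$, choose $s(t)\ge t$ large enough for Step 2 to apply at the starting point $\w[\xi\leftarrow t]$. Put $\w'_t=\w[\xi\leftarrow t][\zeta\leftarrow s(t)]$. Proposition~\ref{prop:det}(v), applied to $\xi\cup\zeta$, gives $\kappa_{\gamma'}(\w'_t)\to1$. By \eqref{eq:conc}, $\pi_{\gamma'}(\w'_t)\to1$, and so $\pi_\gamma(\w'_t)\to0$. Inequality \eqref{eq:suffix} now gives \eqref{eq:detour}.

\medskip\noindent
\textbf{Step 4: comparison along the path.}
Fix $\w$ and a path $\gamma$ with vertices $a=v_0,\dots,v_L=b$. Now write $\eps_j$ for its edge $v_{j-1}\to v_j$. Let $\xi_j$ be its initial segment ending at $v_j$, and put $\w^j=\w[\xi_j\leftarrow t]$, so that $\w^0=\w$.

A path that uses $-\eps_j$ is not regular for $\xi_{j-1}$, since it enters $v_{j-1}$ from a vertex outside that segment. It is not regular for $\xi_j$ either, since it traverses an edge of that segment backward. Step 3 applies to both $\pi$ and $\kappa$. Thus $\pi[-\eps_j]$ and $\kappa[-\eps_j]$ tend to zero at both $\w^{j-1}$ and $\w^j$ as $t\to\infty$. At both points $\kappa[\eps_j]\ge\kappa_\gamma(\w)>0$ for large $t$. By \eqref{eq:net}, $\pi[\eps_j]/\kappa[\eps_j]\to1$ at both points.

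Consider the factorization
\[
\rho:=\frac{\pi_\gamma}{\kappa_\gamma}
=\frac{\pi_\gamma}{\pi[\eps_j]}\cdot\frac{\pi[\eps_j]}{\kappa[\eps_j]}\cdot\frac{\kappa[\eps_j]}{\kappa_\gamma}.
\]
Between $\w^{j-1}$ and $\w^j$, the first factor changes by at most a factor $K$, by \eqref{eq:cond}. The second tends to one at both points. The third is unchanged, by Proposition~\ref{prop:det}(iii). Combining the steps $j=1,\dots,L$ gives
\[
\{K+o(1)\}^{-L}\rho(\w^L)\le\rho(\w)\le\{K+o(1)\}^{L}\rho(\w^L).
\]
Finally, $\rho(\w^L)\to1$ by Proposition~\ref{prop:det}(v) and \eqref{eq:conc}. Letting $t\to\infty$ proves the bounds. The rule $\kappa$ is itself shared-evidence invariant by Proposition~\ref{prop:det}(ii) and (iii).
\end{proof}

\noindent
\textbf{Running example continued.} The arm graph has 15 spanning trees, and the determinantal weights are $(8,2,2,3)/15$. They reproduce the estimate $8/15-3/15=1/3$. Now double the precision of arm $B$ in Study 1, which $\gamma_1$ and $\gamma_2$ share. The weights become $(8,2,1,2)/13$, and the ratio of $\gamma_2$ to $\gamma_1$ stays at $1/4$. The CSP weights change from $(2,0,0,1)/3$ to $(9,1,0,3)/13$, so that ratio moves from $0$ to $1/9$.

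\subsubsection{Direct weights and interpretation}

In the arm graph, a study $k$ that contains both target treatments supplies the direct path $a\to k\to b$. Its canonical direct weight is the $2\times2$ minor of $\mathbf H$ on those two arms. The total indirect weight and the indirect estimate follow by subtraction. An exact forest plot of the kind proposed in \cite{Wang} therefore requires no enumeration of indirect paths.

A spanning tree contains either both arms of a two-arm trial or exactly one. Arms with precisions $w_1,w_2$ thus act as one edge with precision $w_1w_2/(w_1+w_2)$. With three or more arms, the contrast covariance determines the arm variances. The weights consequently depend only on the design and the contrast covariance, and they involve no choice of baseline. For a two-arm direct trial, \eqref{eq:minor} reduces to $R/\Var(y^{(k)}_{ab})$, which in pairwise meta-analysis is the inverse-variance weight.

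The weights also give a guarantee for sensitivity analyses.

\begin{proposition}[Weight and retained precision]\label{prop:retain}
Let $\mathcal A\subseteq\mathcal E$ contain a path, and let $R_{\mathcal A}$ be the variance of the GLS estimator based on $\mathcal A$ alone. Then
\[
\sum_{\gamma\subseteq\mathcal A}\kappa_\gamma\le R/R_{\mathcal A}.
\]
\end{proposition}

\begin{proof}
For $\gamma\subseteq\mathcal A$, put $\mathbf M=\X_\gamma\I^{-1}\X_\gamma^\top$, and let $\q$ be $\q_\gamma$ restricted to $\gamma$. Then $R=\q^\top\mathbf M\q$. If the columns of $\mathbf U$ are an orthonormal basis of $\q^\perp$, the complementary minor identity gives
\[
\frac{\kappa_\gamma}{R}=\frac{w(\gamma)}{\|\q\|^2\det(\mathbf U^\top\mathbf M^{-1}\mathbf U)}.
\]
Lowering the precisions outside $\mathcal A$ increases $\mathbf M$, so it cannot decrease this ratio. Let those precisions tend to zero. The variance tends to $R_{\mathcal A}$, and the weights always sum to at most one. Hence $\sum_{\gamma\subseteq\mathcal A}\kappa_\gamma/R\le1/R_{\mathcal A}$ at the original precisions.
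\end{proof}

For example, if the paths that avoid all trials at high risk of bias carry 70\% of the weight, then excluding those trials retains at least 70\% of the precision.

\subsubsection{Rules that follow the evidence flow}

Call a path rule \emph{flow-following} if $\pi_\gamma>0$ implies $p_\eps>0$ for every directed edge $\eps$ of $\gamma$. The shortest-path and random-walk rules \cite{Papa,Davies2022} have this property on the comparison graph by construction. The CSP rule has it on the arm graph, because each of its study-labeled edges enters and leaves a trial in the direction of the flow \cite[Proposition~2.3]{Wang}. The \emph{equal-share contribution} of an edge $e$, as in \cite{Papa}, is $\sum_{\gamma\ni e}\pi_\gamma/|\gamma|$.

\begin{theorem}[Impossibility for flow-following rules]\label{thm:flow}
\leavevmode
\begin{enumerate}
\item[(i)] A network and target admit a flow-following rule that is $K$-invariant for some finite $K$ if and only if no two paths traverse an edge in opposite directions.
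\item[(ii)] There is a network of six treatments and eight two-arm trials in which, under every flow-following rule, raising the precision of one trial lowers the weight of a path through that trial from $1/11$ to $0$.
\item[(iii)] For every $n\ge44$ there is a network of two-arm trials in which, under every flow-following rule, raising the precision of one trial lowers its equal-share contribution from more than $1/44$ to less than $1/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:main}, a $K$-invariant rule gives positive weight to every path. If paths use both $\eps$ and $-\eps$, following the flow would require both $p_\eps>0$ and $p_\eps<0$. Conversely, if there is no such edge, then $p_\eps=\kappa[\eps]>0$ along every path, so $\kappa$ is flow-following.

(ii) Take treatments $a,1,2,3,4,b$ and the following comparison graph.
\[
\begin{array}{lcccccccc}
\toprule
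\text{Trial}& a\to1& a\to4&1\to2&1\to3&2\to3&2\to4&3\to b&4\to b\\
\midrule
\text{Precision}& t&1/5&1&1&1&3&1&2\\
11\,\p\text{ at }t=1/13&3&8&1&2&1&0&3&8\\
7\,\p\text{ at }t=6&6&1&3&3&0&3&3&4\\
\bottomrule
\end{array}
\]
By \eqref{eq:gls}, $\p$ is the unique unit flow from $a$ to $b$ whose entries are precisions times potential drops. The last two rows are verified with the potentials $(44,5,4,3,4,0)$ and $(7,6,3,3,2,0)$ at $(a,1,2,3,4,b)$.

In each case only three paths follow the flow, and \eqref{eq:exact} determines their weights. At $t=1/13$ they are $a123b$, $a13b$ and $a4b$, with weights $1/11$, $2/11$ and $8/11$. At $t=6$ they are $a124b$, $a13b$ and $a4b$, with weights $3/7$, $3/7$ and $1/7$. The path $a123b$ contains the enlarged trial and has lost all its weight.

(iii) Replace each of the trials $1\to3$ and $2\to4$ by a chain of $n$ trials with the same total variance. The flows and path weights are unchanged. At $t=1/13$, the path $a123b$ gives the trial $a\to1$ a share of $1/44$, and a second path adds a positive amount. At $t=6$, the paths of positive weight through that trial have total weight $6/7$ and more than $n$ edges each.
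\end{proof}

The condition in (i) is Duffin's condition for a series--parallel network \cite{Duffin}. It already fails in the running example, where $\gamma_2$ and $\gamma_3$ cross arm $A$ of Study 1 in opposite directions. By Proposition~\ref{prop:det}(iv), the reversals in (ii) and (iii) cannot occur with determinantal weights.

\subsubsection{Component NMA and network meta-regression}

Additive component models and network meta-regression, written for independent arms with trial baselines, also have the form \eqref{eq:gls}. Their design matrices are not incidence matrices, so there is no flow to follow.

Let $\X$ now be any matrix of full column rank, and let $\cc\ne\mathbf 0$. Define a \emph{path} to be a minimal set $\gamma$ of observations from which $\cc^\top\boldsymbol\beta$ is estimable. Its rows are linearly independent, so a unique vector $\q_\gamma$ supported on $\gamma$ satisfies $\X^\top\q_\gamma=\cc$. In a graph this is the previous definition. Every basis still contains exactly one path, and Propositions~\ref{prop:det} and~\ref{prop:retain} hold with the same proofs. Since paths no longer have a direction, we impose invariance for every shared observation.

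\begin{theorem}[Uniqueness in general linear models]\label{thm:linear}
Let $\pi_\gamma(\w)$ be bounded real functions satisfying \eqref{eq:exact}. Suppose that
\begin{equation}\label{eq:strong}
\pi_\gamma(\w)\,\pi_{\gamma'}(\w')=\pi_\gamma(\w')\,\pi_{\gamma'}(\w)
\end{equation}
whenever $\w$ and $\w'$ differ on a single observation in $\gamma\cap\gamma'$. Then $\pi_\gamma=\det\mathbf H_{\gamma\gamma}$ for every $\gamma$. In particular, all weights are positive.
\end{theorem}

\begin{proof}
Fix $\gamma$, and let $\w,\w'$ differ only at $e\in\gamma$. Multiply \eqref{eq:strong} by $q_{\gamma',e}$ and sum over $\gamma'\ni e$ to obtain
\[
\pi_\gamma(\w)\,p_e(\w')=\pi_\gamma(\w')\,p_e(\w).
\]
The same identity holds for $\kappa$. Thus changing $w_e$ preserves $\pi_\gamma/\kappa_\gamma$ whenever $p_e(\w)\neq0$.

Start from any $\w^0$, and let $V_0=\sum_{e}q_{\gamma,e}^2/w^0_e$. At every $\w$, equation \eqref{eq:gls} gives $\sum_{e\in\gamma}q_{\gamma,e}\,p_e/w_e=R$. Some $e\in\gamma$ therefore has $|q_{\gamma,e}\,p_e|/w_e\ge R/|\gamma|$. If $\w\ge\w^0$ coordinatewise, this $e$ satisfies
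\[
p_e^2/w_e\ge R^2/(|\gamma|^2V_0)>0 .
\]
Double its precision and repeat. This produces a sequence $\w^n$ along which $\pi_\gamma/\kappa_\gamma$ is constant. After each doubling the old coefficient vector is still unbiased, and its variance has fallen by $p_e^2/(2w_e)$. The Gauss--Markov theorem gives
\[
R_{n+1}\le R_n-R_n^2/(2|\gamma|^2V_0),
\]
so $R_n\to0$.

It follows that $w^n_e\to\infty$ for every $e\in\gamma$. Indeed, by minimality there is a vector $\mathbf h$ with $\cc^\top\mathbf h=1$ and $\mathbf x_f^\top\mathbf h=0$ for all $f\in\gamma\setminus\{e\}$. The Cauchy--Schwarz inequality gives $1\le R_n\,\mathbf h^\top\I(\w^n)\mathbf h$. The last factor would remain bounded if the nondecreasing sequence $w_e^n$ did.

By Proposition~\ref{prop:det}(v), $\kappa_\gamma(\w^n)\to1$, and hence
\begin{equation}\label{eq:limit}
\pi_\gamma(\w^0)/\kappa_\gamma(\w^0)=\lim_n\pi_\gamma(\w^n).
\end{equation}
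Let $M$ bound the absolute values of all the weights. Since $\gamma$ and $\w^0$ were arbitrary, \eqref{eq:limit} shows that $|\pi_{\gamma'}|\le M\kappa_{\gamma'}$ for every path at every $\w$. The weights sum to one, so
\[
|1-\pi_\gamma(\w^n)|\le M\{1-\kappa_\gamma(\w^n)\}\to0 .
\]
The limit in \eqref{eq:limit} is therefore one.
\end{proof}

\subsection{Canonical study weights}\label{sec:studies}

\subsubsection{Variance shares and local rules}

We return to standard NMA and consider whole studies. We work in either of two classes: all connected networks of independent studies with independent arms, or all those in which each study has an arbitrary nonsingular covariance matrix for its basic contrasts.

Let $S_k$ be the treatment set of study $k$, and let $\mathbf J_k$ be its information matrix for the treatment effects. This matrix is supported on $S_k$, has zero row sums, and is positive definite on $S_k$ modulo constants. Put $\bphi=(\sum_k\mathbf J_k)^+(\mathbf e_b-\mathbf e_a)$, where $\mathbf e_u$ is a coordinate vector. Then $\phi_v-\phi_u=\Cov(\hat\theta_{uv},\hat\theta_{ab})$.

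Grouping the terms of the estimator by study gives $\hat\theta_{ab}=\sum_kC^{(k)}$, as in \cite{Wang}. The \emph{variance share} of study $k$ is
\[
s_k=\frac{\Var(C^{(k)})}{R}=\frac{\bphi^\top\mathbf J_k\bphi}{R}.
\]
These are the percentage weights of Riley et al.\ \cite{Riley}.

A \emph{study rule} assigns nonnegative weights $\omega_k$ with sum one to the studies of every network in the class, for every target. The \emph{local data} of study $k$ are $\mathbf J_k$, restricted to $S_k$, and the joint covariance matrix of the network estimates $\hat\theta_{ab}$ and $\hat\theta_{uv}$, $u,v\in S_k$. Treatment names are disregarded. The local data determine the study's coefficients in $\hat\theta_{ab}$, and they determine how $R$ changes if the study is reweighted or removed.

Call a study rule \emph{local} if $\omega_k$ is the same function of the local data in all networks. Thus a study keeps its weight when the other studies are replaced by evidence that is equally informative about its contrasts and the target. The leave-one-out importance of \cite{Rucker2020} has this invariance, although it does not sum to one.

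\subsubsection{Uniqueness of percentage weights}

\begin{theorem}[Uniqueness of study weights]\label{thm:study}
In either class of networks, the variance shares form the only local study rule.
\end{theorem}

The proof compares two ways of splitting a study. Arguments of this type are familiar in cost allocation \cite{BH}.

\begin{proof}
The variance shares are local, nonnegative and sum to one. Let $\omega$ be any local study rule.

Suppose that study $k$ is replaced by several studies, possibly involving new treatments, without changing the covariance of the original network estimates. All other studies keep their local data. The weights of the new studies must therefore sum to $\omega_k$.

\medskip\noindent
\textbf{Parallel splitting.}
Replace study $k$ by studies with information matrices $\alpha_i\mathbf J_k$, where $\alpha_i>0$ and $\sum_i\alpha_i=1$. The local data of a piece depend only on $\alpha_i$, so its weight is a function $g(\alpha_i)$. Comparing a split into three pieces with a split into two gives $g(\alpha+\alpha')=g(\alpha)+g(\alpha')$ for $\alpha+\alpha'<1$. A nonnegative additive function is linear. Hence $g(\alpha)=\alpha\omega_k$.

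\medskip\noindent
\textbf{Series splitting.}
Fix $R$. For a two-arm study of $u{:}v$, the remaining local data are its variance $\sigma^2$ and
\[
Y=|\Cov(\hat\theta_{uv},\hat\theta_{ab})|,\qquad r=\Var(\hat\theta_{uv}).
\]
Parallel splitting shows that every larger value of $\sigma^2$ also occurs with the same $(Y,r)$, and that the weight has the form $f(Y,r)/\sigma^2$.

Replace the study by a chain from $u$ to $v$ through new treatments. Its links have independent observations $y_i$ with variances $\alpha_i\sigma^2$, where $\sum_i\alpha_i=1$. Their sum $y$ plays the role of the original observation. The network estimate for link $i$ is
\[
\alpha_i\hat\theta_{uv}+(y_i-\alpha_iy).
\]
The second term is uncorrelated with $y$ and with all other studies, and it has variance $\alpha_i(1-\alpha_i)\sigma^2$. A link with fraction $\alpha$ thus has local data
\[
\bigl(\alpha\sigma^2,\;\alpha Y,\;\alpha^2r+\alpha(1-\alpha)\sigma^2\bigr),
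\]
whatever its position in the chain. The additivity argument applies again and gives this link weight $\alpha\omega_k$. Since $\sigma^2$ can be increased freely, for each $\alpha\in(0,1)$ we obtain
\begin{equation}\label{eq:scale}
f(\alpha Y,r')=\alpha^2f(Y,r)\qquad\text{for all sufficiently large }r'.
\end{equation}

If $Y=0$, two different values of $\alpha$ in \eqref{eq:scale} give $f(0,r)=0$. Now take two attainable pairs $(Y_1,r_1)$ and $(Y_2,r_2)$ with $Y_1,Y_2>0$. Choose $0<Y_0<\min(Y_1,Y_2)$, and apply \eqref{eq:scale} with $\alpha=Y_0/Y_i$ and a common large $r'$. This gives
\[
\frac{f(Y_1,r_1)}{Y_1^2}=\frac{f(Y_0,r')}{Y_0^2}=\frac{f(Y_2,r_2)}{Y_2^2}.
\]
A network consisting of one direct trial has $\sigma^2=Y=r=R$ and weight one, so this common value is $1/R$. Every two-arm study, in every network, therefore has weight $Y^2/(\sigma^2R)$. This is its variance share.

\medskip\noindent
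\textbf{Multi-arm studies.}
Write
\[
\mathbf J_k=\sum_{\{u,v\}\subseteq S_k}\lambda_{uv}(\mathbf e_u-\mathbf e_v)(\mathbf e_u-\mathbf e_v)^\top,
\qquad \lambda_{uv}=-(\mathbf J_k)_{uv}.
\]
For independent arms with precisions $w_u$, we have $\lambda_{uv}=w_uw_v/\sum_{z\in S_k}w_z>0$. Replacing the study by two-arm studies with these precisions gives $\omega_k=s_k$.

For arbitrary covariance, separate the positive and negative coefficients to write $\mathbf J_k=\boldsymbol\Lambda_+-\boldsymbol\Lambda_-$. Each $\boldsymbol\Lambda_\pm$ is the information of a collection of two-arm studies. For small $\alpha>0$, the matrix $\mathbf J'=\mathbf J_k-\alpha\boldsymbol\Lambda_+$ is the information of a study on $S_k$. Compare the two replacements
\[
\mathbf J_k=\mathbf J'+\alpha\boldsymbol\Lambda_+
=\mathbf J'+\alpha\mathbf J_k+\alpha\boldsymbol\Lambda_- .
\]
The study $\mathbf J'$ has the same local data in both. The study $\alpha\mathbf J_k$ has the local data of a parallel piece, and hence weight $\alpha\omega_k$. Equating total weights gives
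\[
\alpha\,\bphi^\top\boldsymbol\Lambda_+\bphi/R=\alpha\omega_k+\alpha\,\bphi^\top\boldsymbol\Lambda_-\bphi/R,
\]
so $\omega_k=s_k$.
\end{proof}

The study and path decompositions fit together. In the arm graph, let $\delta^{(k)}_\gamma$ be the contrast that study $k$ supplies to $\gamma$, or zero if it supplies none. By \eqref{eq:gls} and \eqref{eq:exact}, the signed quantities
\[
\kappa_\gamma\,\Cov(\delta_\gamma^{(k)},\hat\theta_{ab})/R
\]
sum to $\kappa_\gamma$ over studies and to $s_k$ over paths. The two sets of canonical weights are the margins of this table.

\medskip\noindent
\textbf{Running example continued.} With unit arm variances, the three study terms have variances $8/9$, $2/9$ and $2/9$. Thus $R=4/3$, and the study weights are $2/3$, $1/6$ and $1/6$.

\section{Applications}\label{sec:app}

We revisit the COVID-19 network of Wang et al.\ \cite{Wang}. Its treatments are standard care ($A$), corticosteroids ($B$), hydroxychloroquine ($C$), lopinavir--ritonavir ($D$) and remdesivir ($E$). The trials are RECOVERY ($ABCD$), SOLIDARITY ($ACDE$), ACTT-1 ($AE$), CoDEX ($AB$) and REMAP-CAP ($AB$).

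\subsection{Comparisons with opposing paths}

For the target $A{:}C$, one path passes through RECOVERY, then $D$, then SOLIDARITY. Another passes through the same three vertices in the reverse order. These paths cross the two $D$ arms in opposite directions. By Theorem~\ref{thm:flow}(i), no flow-following rule on the arm graph is $K$-invariant for any finite $K$. Inspection of the graph gives the same conclusion for eight of the ten comparisons, the exceptions being $A{:}B$ and $A{:}E$.

\subsection{Standard care versus remdesivir}

For $A{:}E$, the determinantal weights can be computed from the published coefficients \cite[Table~2]{Wang}. Exactness fixes the two direct weights. Each of the six indirect paths reaches RECOVERY by one of three routes and continues to SOLIDARITY through $D$ or $C$. The entry routes carry flows $0.2135$, $0.0044$ and $0.0024$. The exit routes carry $0.1253$ and $0.0950$.

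By the matrix-tree theorem, the factor $D_\gamma$ in $\kappa_\gamma=w(\gamma)D_\gamma/Z$ is the principal minor of the weighted Laplacian on the vertices outside $\gamma$. For these six paths it factorizes into an entry term and an exit term. Each weight is therefore the product of its entry and exit flows, divided by the total $0.2203$. Table~\ref{tab:covid} gives the results. The numerical differences are small for this comparison, but the greedy extraction omits two paths to which invariance assigns positive weight.

\begin{table}[ht]
\centering
\caption{Path weights for $A{:}E$ in the COVID-19 network. Determinantal weights are calculated from the rounded published values}
\label{tab:covid}
\begin{tabular}{llcc}
\toprule
Path & Studies & CSP & Determinantal\\
\midrule
$A\to E$ & SOLIDARITY & 0.6392 & 0.6392\\
$A\to E$ & ACTT-1 & 0.1405 & 0.1405\\
$A\to D\to E$ & RECOVERY, SOLIDARITY & 0.1253 & 0.1214\\
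$A\to C\to E$ & RECOVERY, SOLIDARITY & 0.0882 & 0.0921\\
$A\to B\to D\to E$ & CoDEX, RECOVERY, SOLIDARITY & 0 & 0.0025\\
$A\to B\to C\to E$ & CoDEX, RECOVERY, SOLIDARITY & 0.0044 & 0.0019\\
$A\to B\to D\to E$ & REMAP-CAP, RECOVERY, SOLIDARITY & 0 & 0.0014\\
$A\to B\to C\to E$ & REMAP-CAP, RECOVERY, SOLIDARITY & 0.0024 & 0.0010\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion and discussion}

Exact reproduction of an NMA estimate leaves its decomposition open. One further requirement settles it at each level. Invariance to the precision of shared evidence forces the path weights to be minors of the hat matrix, and so fixes the division into direct and indirect evidence in multi-arm networks. Invariance to equivalent replacement of the other studies forces the study weights to be variance shares. Both are computed from the fitted model, and both reduce to inverse-variance weights in pairwise meta-analysis.

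The results also limit what further algorithms can achieve. Theorem~\ref{thm:flow} applies to every way of dividing the evidence flow into forward paths. A different extraction order or optimization criterion within that class cannot remove the reversals it describes.

\subsection*{Scope and limitations}

The two principles are requirements that an analyst may decline, and each has a cost. Determinantal weights allow paths to cross an edge in opposite directions, so an observation with coefficient zero can lie on paths of positive weight. This effect can be large in dense networks. In a complete comparison graph on ten treatments with equal precisions, paths with three or more edges carry 56\% of the weight, although trials involving neither target treatment have coefficient zero. Theorem~\ref{thm:main} shows that this cancellation cannot be removed without giving up invariance. The net influence of a study is described by its coefficients and its variance share. The variance share, in turn, measures responsibility for the remaining uncertainty. It falls when a trial in a simple chain is enlarged, so no local study rule is monotone in precision.

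The path theorems assume independent arms, or more generally the form \eqref{eq:gls} with positive diagonal $\W$. They concern rules defined for all positive precisions. Under random effects, all weights are conditional on the fitted heterogeneity variance. Their sensitivity to it is bounded by \eqref{eq:minor}: multiplying each precision by a factor in $[\lambda,1]$ changes $\kappa_\gamma$ by a factor between $\lambda^{|\gamma|}$ and $\lambda^{-|\gamma|}$.

Finally, the number of paths can grow exponentially. Each individual weight is a single determinant. In a graph, $\kappa$ is the law of the loop-erased random walk from $a$ to $b$ with steps proportional to precision \cite{Pemantle,Wilson}, so totals over large families of paths can be estimated by simulation.

\end{document}
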